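\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\area}{\mathrm{area}}

\begin{document}

\noindent{\Large\bfseries Closing the gaps of the Birman-Series set}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
On a hyperbolic surface of finite area, the simple complete geodesics miss an open dense set. We determine what becomes of this on surfaces of infinite type. If the bottom of the spectrum is positive and the systole is large enough, we show that every point lies on a simple complete geodesic. We deduce that an infinite type surface has a complete metric without funnels or half-planes, and with dense simple closed geodesics, if and only if it has no isolated puncture.

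\section{Introduction}

Simple geodesics tie the geometry of a hyperbolic surface to its topology. They cut it into pairs of pants, they accumulate on geodesic laminations, and the mapping class group permutes them. Much of this picture has been extended to surfaces of infinite type, and one would like to know which of the classical theorems extend with it.

One of the most basic is due to Birman and Series \cite{BS}: if $X$ has finite area, the union $\BS(X)$ of its simple complete geodesics is nowhere dense and has Hausdorff dimension $1$. A funnel or a half-plane makes this false for trivial reasons. The natural setting in infinite type is therefore that of surfaces of the \emph{first kind}, which contain neither. On these, \v{S}ari\'c \cite{Saric} proved that each individual geodesic lamination is nowhere dense. To our knowledge, the same question for the union of all laminations, or even for the union of the simple closed geodesics, has remained open. The original proof does not help, as it relies on a polynomial count of simple arcs whose degree grows with the topology. We show that the answer is negative in the strongest possible sense. Here $\lambda_0$ is the bottom of the spectrum of the Laplacian and $\sys$ is the systole.

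\begin{theorem}\label{thm:main}
For every $\lambda>0$ there is an $R=R(\lambda)$ with the following property. If $X$ is a complete hyperbolic surface with $\lambda_0(X)\geq\lambda$ and $\sys(X)\geq R$, then every point of $X$ lies on a simple complete geodesic. If moreover $X$ is of the first kind, its simple closed geodesics are dense in $X$.
\end{theorem}

Our starting point is a recent paper of Buser and Parlier \cite{BP}. They prove that the midpoint of a simple geodesic arc of length $2\log(1/\varepsilon)+20$ is within $\varepsilon$ of $\BS(X)$, and deduce that on closed surfaces of large systole the gaps of $\BS(X)$ are small. On a closed surface the gaps never disappear. Theorem \ref{thm:main} says that when $\lambda_0>0$ they do, and at a finite value of the systole.

The hypotheses hold for all planar surfaces of large enough systole, and for suitable regular covers of any closed surface (Corollary \ref{cor:examples}). They also lead to a complete answer for each topological type.

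\begin{theorem}\label{thm:topology}
Let $S$ be an orientable surface of infinite type, and consider the complete hyperbolic structures $X$ of the first kind on $S$.
\begin{enumerate}
\item[(a)] There is one for which $\BS(X)$ is nowhere dense and has Hausdorff dimension $1$.
\item[(b)] There is one for which $\BS(X)$ has non-empty interior.
\item[(c)] If $S$ has no isolated puncture, there is one for which $\BS(X)=X$ and the simple closed geodesics are dense. If $S$ has an isolated puncture, $\BS(X)$ is never dense.
\end{enumerate}
\end{theorem}

The metrics in (a) have very short curves. With bounded geometry, the dimension statement of Birman and Series turns out to characterize closed surfaces.

\begin{theorem}\label{thm:bounded}
Let $X$ be a complete hyperbolic surface whose injectivity radius lies between two positive constants. Then $\BS(X)$ has Hausdorff dimension $1$ if and only if $X$ is compact.
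\end{theorem}

The proof of Theorem \ref{thm:main} follows the idea of \cite{BP}: grow a geodesic arc from its midpoint in both directions, and study the first moment at which it runs into itself. Buser and Parlier accept this collision, and use the resulting spine of a small subsurface to find a simple geodesic nearby. We show that collisions are rare enough to be avoided forever, by rotating the arc slightly about its midpoint. A spine of the same kind then turns the resulting geodesic into simple closed ones.

The counting scheme is the one used by Peres and Schlag \cite{PS} for lacunary sequences and by Rosenfeld \cite{Ros} for non-repetitive colorings. Geodesics with prescribed avoidance properties were constructed in other settings by Schroeder \cite{Sch} and Schroeder--Weil \cite{SW}. The particular difficulty here is that one parameter steers both ends of the arc, and each end is a moving obstacle for the other. Finally, the Birman-Series theorem has been extended in a different direction, to self-intersecting geodesics on finite type surfaces, by Sapir \cite{Sapir} and Lenzhen--Souto \cite{LS}.

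\section{Preliminaries}

\subsection{Definitions and notation}

All surfaces are connected and orientable. We write $X=\Gamma\backslash\Hyp$ and set
\[
\sys(X)=\inf\{d(x,gx): x\in\Hyp,\ g\in\Gamma\setminus\{1\}\},
\]
so a surface with a cusp has systole $0$. A complete geodesic is \emph{simple} if it has no transverse self-intersection, that is, if a lift crosses none of its translates. Crossing is an open condition. Hence limits of simple geodesics are simple, and $\BS(X)$ is closed.

The surface is of the first kind if the limit set of $\Gamma$ is the whole circle. Such a surface is exhausted by connected subsurfaces of finite area, each bounded by finitely many simple closed geodesics \cite{AR,BaS}. When $\sys(X)>0$, these subsurfaces are compact.

Triangles in $\Hyp$ are $1$-slim. Thus each side of a geodesic quadrilateral lies within distance $2$ of the union of the other three. We refer to \cite{Buser} for trigonometry and the collar lemma.

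\subsection{Setup}

We need three lemmas. The first is a standard orbit count, and it is the only place where $\lambda_0$ is used.

\begin{lemma}\label{lem:count}
For every $\lambda>0$ there are $A>0$ and $\delta\in(0,1)$ such that, if $\lambda_0(X)\geq\lambda$ and $\sys(X)\geq2$, then
\[
\#\{g\in\Gamma: d(x,gy)\leq r\}\leq Ae^{\delta r}\qquad\text{for all }x,y\in\Hyp,\ r\geq0 .
\]
\end{lemma}

\begin{proof}
We may assume $\lambda<1$ and $r\geq1$. Let $p_t(\rho)$ be the heat kernel of $\Hyp$ at distance $\rho$. By \cite[Theorem 3.1]{DM}, it is comparable, up to absolute constants, to
\[
t^{-1}(1+\rho)(1+\rho+t)^{-1/2}\,e^{-t/4-\rho/2-\rho^2/4t}.
\]
The heat kernel of $X$ is $P_t(x,y)=\sum_g p_t(d(x,gy))$. Orbits are $2$-separated and $p_1$ has Gaussian decay, so $P_1(x,x)\leq C$ for an absolute constant $C$. The semigroup property gives, for $t\geq1$,
\[
P_t(x,y)\leq e^{-\lambda(t-1)}\sqrt{P_1(x,x)P_1(y,y)}\leq Ce^{-\lambda(t-1)} .
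\]
On the other hand, $p_r(\rho)\geq c\,r^{-3/2}e^{-r}$ for $\rho\leq r$. Taking $t=r$, the number to be estimated is $O(r^{3/2}e^{(1-\lambda)r})$, and $\delta=1-\lambda/2$ works.
\end{proof}

The second lemma is \cite[Lemma 2.2]{BP}.

\begin{lemma}\label{lem:between}
Let $q$ lie on the common perpendicular segment of two disjoint geodesics of $\Hyp$, at distance at least $D$ from both. Then every geodesic meeting both of them passes within $\operatorname{arcsinh}(1/\sinh D)$ of $q$.
\end{lemma}

The third lemma closes up a simple geodesic. As in \cite{BP}, we attach loops to the ends of a long simple arc and use the surrounding pair of pants. Our loops are closed geodesics, so the outcome is always a closed curve.

\begin{lemma}\label{lem:close}
Let $X$ be of the first kind with $\sys(X)>0$. Let $\gamma$ be a simple complete geodesic, neither half of which is contained in a compact set. Then every point of $\gamma$ is a limit of points on simple closed geodesics.
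\end{lemma}

\begin{proof}
Fix $p\in\gamma$ and an exhaustion $(X_k)$ by compact subsurfaces with geodesic boundary. Follow $\gamma$ from $p$ in both directions until it first meets $\partial X_k$. This gives an embedded arc. Lift $p$ and $\gamma$ to $\Hyp$, keeping the same names. The lifted arc ends on two distinct lifts $l^-,l^+$ of boundary curves. Let $\sigma$ be their common perpendicular segment.

As $k\to\infty$, the distance from $p$ to $l^\pm$ tends to infinity, so these lines shrink to the endpoints of $\gamma$. Hence $\sigma$ contains a point $q$ which tends to $p$ and whose distance to both ends of $\sigma$ tends to infinity.

The arc, together with the one or two boundary curves it meets, is the spine of a pair of pants. The boundary curves of this pair of pants are essential, because $l^-\neq l^+$ and $X_k$ is not an annulus. Let $P$ be its geodesic realization. The cuffs of $P$ are simple closed geodesics of $X$, and $\sigma$ projects to a simple orthogeodesic of $P$.

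If this orthogeodesic joins two different cuffs, it is a seam, and so a side of one of the two hexagons of $P$. If it joins a cuff $\alpha$ to itself, it cuts $P$ into two annuli. We take the one containing the longer subarc of $\alpha$, and cut it along the seam that bisects this subarc. In both cases $\sigma$ is a side of a right-angled hexagon. The two adjacent sides lie on $l^\pm$ and have length at least $s=\sys(X)/4$, and the opposite side lies on a lift $c$ of a cuff. Let $m^\pm$ be the lines containing the two remaining sides.

Fix $s'$ with $\sinh s\,\sinh s'>1$, and let $A^\pm$ be the perpendiculars to $\sigma$ at distance $s'$ from its ends. By the formula for Lambert quadrilaterals, $m^\pm$ is disjoint from $A^\pm$. It therefore lies on the same side of $A^\pm$ as $l^\pm$. Since $c$ joins $m^-$ to $m^+$, it crosses both $A^-$ and $A^+$. By Lemma \ref{lem:between}, $d(q,c)\to0$.
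\end{proof}

\section{Proof of the main result}

\subsection{Outline of the method}

Fix $p\in\Hyp$. We will find a geodesic $\gamma$ through $p$ such that
\begin{equation}\label{eq:goal}
d(\gamma,g\gamma)\geq2\qquad\text{for all }g\in\Gamma\setminus\{1\}.
\end{equation}
The projection of $\gamma$ is then simple, and its open $1$-neighborhood is embedded. Each half of this neighborhood has infinite area, so neither half of the geodesic stays in a compact set. Theorem \ref{thm:main} thus follows from \eqref{eq:goal} and Lemma \ref{lem:close}.

We choose the direction of $\gamma$ one binary digit at a time. Each digit extends the arc by $\tau=\log2$ at both ends, and we discard the choices that bring an end too close to the rest of the arc.

Identify an arc of directions at $p$ of angle $1$ with $[0,1]$. For $\theta\in[0,1]$ and $j\in\mathbb Z$, let $x_j(\theta)$ be the point at signed distance $j\tau$ from $p$ in direction $\theta$. An interval of \emph{level} $n$ is a closed dyadic interval $I\subset[0,1]$ of length $2^{-n}$, and $\theta_I$ denotes its left endpoint. If $\theta,\theta'\in I$ and $|j|\leq n$, then
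\begin{equation}\label{eq:move}
d\big(x_j(\theta),x_j(\theta')\big)\leq2^{-n}\sinh(n\tau)\leq\tfrac12 .
\end{equation}
Conversely, $\sinh\big(\frac12 d(x_n(\theta),x_n(\theta'))\big)=\sinh(n\tau)\sin\big(\frac12|\theta-\theta'|\big)$. So for $n\geq1$ the points $x_n(\theta_I)$, with $I$ of level $n$, are pairwise at least $\frac14$ apart. The same holds for the points $x_{-n}(\theta_I)$. Hence there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:pack}
\text{a ball of radius $12$ contains at most $C_0$ of the points }x_{\pm n}(\theta_I).
\end{equation}

An interval $I$ of level $n$ is \emph{blocked} if there are $g\neq1$ and integers $i,j$ with
\begin{equation}\label{eq:block}
|i|\leq|j|=n\qquad\text{and}\qquad d\big(gx_i(\theta_I),x_j(\theta_I)\big)\leq4 .
\end{equation}
It is \emph{free} if neither it nor any of its dyadic ancestors is blocked. Suppose $\theta$ lies in a free interval of level $n$. Applying \eqref{eq:move} to the ancestor of level $\max(|i|,|j|)$ gives
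\begin{equation}\label{eq:free}
d\big(gx_i(\theta),x_j(\theta)\big)>3\qquad\text{for all }g\neq1\text{ and }|i|,|j|\leq n .
\end{equation}

It suffices to show that there are free intervals of every level. Indeed, by compactness some $\theta$ then satisfies \eqref{eq:free} for all $n$, and since $3-\tau>2$, its geodesic satisfies \eqref{eq:goal}.

\subsection{The two kinds of collision}

Let $k\geq6$ be an integer, to be chosen in terms of $\lambda$, and set $R=10k+20$. Let $a_n$ be the number of free intervals of level $n$, and $b_n$ the number of blocked intervals of level $n$ with a free parent. Then $a_0=1$ and
\[
a_n=2a_{n-1}-b_n .
\]
Let $I$ be counted by $b_n$, and choose $g,i,j$ as in \eqref{eq:block}. Write $x_l$ for $x_l(\theta_I)$. We have $R\leq d(gx_i,x_i)\leq4+|i-j|$, so
\begin{equation}\label{eq:long}
|i-j|>4k .
\end{equation}
In particular $b_n=0$ for $n\leq2k$. We now distinguish two cases, according to how long ago the point $x_i$ was laid down.

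\subsubsection{Case I: an end meets an old part of the arc}

Suppose $m=n-|i|\geq k$. Let $J$ be the ancestor of $I$ of level $|i|$, which is free. Let $j'=\pm|i|$, with the sign of $j$, so that $d(x_j,x_{j'})=m\tau$. By \eqref{eq:move},
\[
d\big(gx_i(\theta_J),x_j\big)\leq\tfrac92
\qquad\text{and}\qquad
d\big(gx_i(\theta_J),x_{j'}(\theta_J)\big)\leq m\tau+5 .
\]
Fix $J$ and the signs of $i$ and $j$. By Lemma \ref{lem:count}, the second inequality leaves at most $Ae^52^{\delta m}$ possibilities for $g$. For each of them, the first inequality and \eqref{eq:pack} leave at most $C_0$ possibilities for $I$. So this case contributes at most
\[
4Ae^5C_0\sum_{m=k}^n2^{\delta m}a_{n-m}.
\]

\subsubsection{Case II: the two ends meet each other}

Suppose $n-|i|<k$. By \eqref{eq:long}, $i$ and $j$ have opposite signs. At the cost of a factor $2$, we assume $j=n$ and $i<0$. The obstacle now moves with $\theta$, so we cannot argue as above. Instead we use the fact that this is the \emph{first} collision, which forces the two ends to approach each other along a segment known in advance.

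Set $n'=n-2k$, and let $J$ be the ancestor of $I$ of level $n'$, which is free. Put $u=x_{n'}$ and $v=gx_{-n'}$. Consider the quadrilateral with vertices $u$, $x_n$, $gx_i$, $v$. Its first three sides have lengths at most $2k\tau$, $4$ and $2k\tau$, so $d(u,v)\leq4k+4$.

The point $w=x_{n-12}$ lies on $[u,x_n]$, hence within $2$ of another side. Since $12\tau>8$, it is at distance more than $4$ from $[x_n,gx_i]$.

Suppose $w$ is within $2$ of $[gx_i,v]$. Then it is within $2+\tau/2<3$ of a point $gx_{i'}$ with $i\leq i'\leq-n'$. As $d(w,gx_i)>4$, we have $i'\neq i$, and so $|i'|\leq n-1$. This contradicts \eqref{eq:free} for the parent of $I$.

Therefore $w$ is within $2$ of $[u,v]$. Let $u_J=x_{n'}(\theta_J)$ and $v_J=gx_{-n'}(\theta_J)$. By \eqref{eq:move} and the convexity of the distance,
\[
d(u_J,v_J)\leq4k+5
\qquad\text{and}\qquad
d\big(x_n,[u_J,v_J]\big)\leq12\tau+\tfrac52<11 .
\]
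Since $R>2(4k+5)$, the first inequality holds for at most one $g\in\Gamma$. So $J$ determines the segment $[u_J,v_J]$. By the second inequality, $x_n$ is within $12$ of one of at most $4k+6$ points of this segment, chosen at most $1$ apart. By \eqref{eq:pack}, this case contributes at most
\[
2(4k+6)\,C_0\,a_{n-2k}.
\]

\subsection{Counting the survivors}

Adding up the two cases, there is a constant $C$, depending only on $\lambda$, such that for $n>2k$,
\[
b_n\leq C\Big(\sum_{m=k}^n2^{\delta m}a_{n-m}+k\,a_{n-2k}\Big).
\]
Let $\beta=2^{(1+\delta)/2}$, so that $1<2^\delta<\beta<2$. Choose $k$ so large that
\[
C\beta\Big(\sum_{m\geq k}(2^\delta/\beta)^m+k\beta^{-2k}\Big)\leq2-\beta .
\]
We claim that $a_n\geq\beta a_{n-1}$ for all $n\geq1$. This is clear for $n\leq2k$. If it holds at all levels below $n$, then $a_{n-m}\leq\beta^{1-m}a_{n-1}$ for $1\leq m\leq n$. Hence $b_n\leq(2-\beta)a_{n-1}$, and the claim holds at level $n$.

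Thus $a_n\geq\beta^n>0$ for all $n$, which proves Theorem \ref{thm:main}.\qed

\section{Corollaries and complements}

\subsection{Finding examples}

By a \emph{geodesic subsurface} of $X$ we mean a compact hyperbolic surface with geodesic boundary which maps locally isometrically to $X$, injectively on its interior. The following criterion is well known (compare \cite{FR}).

\begin{lemma}\label{lem:cheeger}
Suppose $\sys(X)>0$ and $\area(Y)\leq\ell(\partial Y)$ for every geodesic subsurface $Y$. Then $\lambda_0(X)\geq\frac1{16}$.
\end{lemma}

\begin{proof}
By Cheeger's inequality, it suffices to show $\area(D)\leq2\ell(\partial D)$ for every compact connected smooth domain $D$. Adding to $D$ the disks bounded by inessential boundary curves increases its area and decreases its perimeter. We may thus assume that $D$ is a disk, in which case $\area(D)\leq\ell(\partial D)$, or that all its boundary curves are essential.

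In the latter case, lift $D$ to the cover associated with $\pi_1(D)$. This cover consists of a convex core $Y$ and funnels, where $Y$ is a geodesic subsurface or a closed geodesic. Let $\rho$ be the distance to $Y$. On the funnels, the vector field $\tanh\rho\,\partial_\rho$ has divergence $1$ and norm less than $1$, and it vanishes on $\partial Y$. Hence $\area(D\setminus Y)\leq\ell(\partial D)$. Moreover $\area(Y)\leq\ell(\partial Y)\leq\ell(\partial D)$.
\end{proof}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item[(i)] There is a universal $R_0$ such that $\BS(X)=X$ for every planar hyperbolic surface $X$ with $\sys(X)\geq R_0$.
\item[(ii)] Every closed hyperbolic surface has a regular cover $X$ of the first kind on which $\BS(X)=X$ and the simple closed geodesics are dense.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A planar geodesic subsurface with $m$ boundary curves has area $2\pi(m-2)$. So Lemma \ref{lem:cheeger} applies once $\sys(X)\geq2\pi$, and we take $R_0=\max\{2\pi,R(\frac1{16})\}$.

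(ii) Let $\Gamma_0$ be the fundamental group of the closed surface, and let $N$ be the kernel of a surjection onto a free group of rank $2$. A regular cover of a closed manifold has $\lambda_0>0$ when its deck group is not amenable \cite{Brooks}. So $\lambda=\lambda_0(N\backslash\Hyp)>0$. By residual finiteness, $\Gamma_0$ has a normal subgroup $N'$ of finite index with $\sys(N'\backslash\Hyp)\geq R(\lambda)$. Let $X=(N\cap N')\backslash\Hyp$. Neither $\lambda_0$ nor the systole decreases on passing to a cover. As $N\cap N'$ is non-trivial and normal in $\Gamma_0$, it is of the first kind. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Choosing the metric}

Here we prove Theorem \ref{thm:topology}. The surface $S$ is an increasing union of connected finite type subsurfaces $\Sigma_j$ with compact boundary, each lying in the interior of the next. We can arrange that all components of $S\setminus\Sigma_j$ have infinite type, and that $\Sigma_1$ and all components of $\Sigma_{j+1}\setminus\Sigma_j$ have negative Euler characteristic.

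\medskip
\noindent{\it Proof of (a).} We construct hyperbolic structures $X_j$ on $\Sigma_j$, each extending the previous one, with cusps at the punctures and geodesic boundary curves of length at most $1$. By the collar lemma their union $X$ is complete. It is of the first kind because it is a union of convex cores.

Given $X_j$, let $K_j$ be its closed ball of radius $j$ around a fixed base point. Fix all Fenchel--Nielsen coordinates on $\Sigma_{j+1}\setminus\Sigma_j$, except that the new boundary curves have a variable length $t$. For $t=0$ we get a finite area surface $Z\supset X_j$. By the theorem of Birman and Series, $\BS(Z)\cap K_j$ is covered by finitely many relatively open sets $U\subset K_j$ with
\[
\sum(\operatorname{diam}U)^{1+1/j}<1/j .
\]
As $t\to0$, the collars of the new boundary curves become arbitrarily wide. So any sequence of complete surfaces containing the surfaces $X_{j+1}(t)$ converges geometrically to $Z$, and simple geodesics through $K_j$ subconverge to simple geodesics of $Z$. Hence for small $t$ the sets $U$ cover $\BS(X)\cap K_j$, however the construction is continued. We fix such a $t$.

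The sets $K_j$ exhaust $X$, so $\BS(X)$ has Hausdorff dimension $1$. Being closed, it is nowhere dense.\qed

\medskip
For (b) and (c) we use a common construction. Each component of $\Sigma_{j+1}\setminus\Sigma_j$ has boundary curves on both $\Sigma_j$ and $\Sigma_{j+1}$. By the classification of finite type surfaces, $S$ can therefore be built from a disk by a sequence of moves of three types:
\begin{itemize}
\item a \emph{split} attaches a pair of pants along one boundary curve;
\item a \emph{merge} attaches a pair of pants along two boundary curves;
\item a \emph{puncture} attaches a once-punctured annulus along one boundary curve.
\end{itemize}
Every boundary curve that appears is used by a later move. The third type occurs only if $S$ has isolated punctures. Let $S_k$ be the result of the first $k$ moves.

\medskip
\noindent{\it The handle trick.} We construct Fuchsian groups $\{1\}=\Gamma_0\subset\Gamma_1\subset\cdots$, with limit sets $\Lambda_k$ and $\Omega_k=\partial\Hyp\setminus\Lambda_k$, such that $\Gamma_k\backslash(\Hyp\cup\Omega_k)\cong S_k$. Lengths on $\partial\Hyp$ are measured in the disk model.

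For each boundary curve used by the $k$-th move, take a longest component of $\Omega_{k-1}$ lying above it and mark its midpoint. (For $k=1$, mark any point.) For a merge, this gives two points $z_1,z_2$. For a split it gives $z_1$, and we let $z_2$ be a point above the same curve in a different orbit. In both cases, choose small half-planes $H_1,H_2$ around $z_1,z_2$, and an orientation-preserving isometry $g$ taking the complement of $H_1$ to the interior of $H_2$. For a puncture, set $z_2=z_1$, choose two small half-planes tangent at this point, and take $g$ parabolic.

We take the half-planes so small that:
\begin{itemize}
\item their $\Gamma_{k-1}$-translates have disjoint closures, apart from the tangencies;
\item they miss the convex hull of $\Lambda_{k-1}$;
\item those at a marked midpoint meet $\partial\Hyp$ within the middle half of the marked component.
\end{itemize}
Let $D_k$ be the complement in $\Hyp\cup\Omega_{k-1}$ of the closures of all these translates, and let $\Gamma_k=\langle\Gamma_{k-1},g\rangle$. By Klein's combination theorem \cite[Chapter VII]{Maskit}, $\Gamma_k$ is discrete and
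\begin{equation}\label{eq:klein}
D_k\subset\Hyp\cup\Omega_k,\qquad hD_k\cap D_k=\emptyset\quad\text{for }h\in\Gamma_k\setminus\Gamma_{k-1}.
\end{equation}
The new quotient is obtained from the old one by removing the two half-planes and gluing their boundary lines. This performs the $k$-th move.

The next lemma is in the spirit of the choice of twists made by Basmajian and \v{S}ari\'c \cite{BaS}.

\begin{lemma}\label{lem:handle}
The group $\Gamma=\bigcup\Gamma_k$ is discrete, and $X=\Gamma\backslash\Hyp$ is of the first kind and homeomorphic to $S$.
\end{lemma}

\begin{proof}
Suppose an arc of length $\eta>0$ misses every $\Lambda_k$. At each stage it lies above some boundary curve, and this curve is used by a later move. At that move, the marked component has length at least $\eta$. It acquires a limit point, namely a fixed point of $g$, at distance at least $\eta/4$ from all earlier limit points. This happens infinitely often, which is impossible on a circle. So $\bigcup\Lambda_k$ is dense, and the interiors of the convex hulls of the $\Lambda_k$ exhaust $\Hyp$.

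Let $X_k$ be the convex core of $\Gamma_k\backslash\Hyp$. For $k\geq3$, \eqref{eq:klein} shows that $X_{k-1}$ embeds in $X_k$, and its complement is the piece attached by the $k$-th move. It follows that $\Gamma$ acts freely and properly discontinuously on $\Hyp$, with quotient $\bigcup X_k\cong S$.
\end{proof}

\noindent{\it Proof of (b).} Call a geodesic \emph{clear} for $\Gamma_k$ if its closure lies in $\Hyp\cup\Omega_k$ and is disjoint from all its non-trivial $\Gamma_k$-translates. This is an open condition, since $\Gamma_k$ acts properly discontinuously on $\Hyp\cup\Omega_k$. Fix a closed disk $B\subset\Hyp$. We arrange, by induction, that every point of $B$ lies on a geodesic that is clear for $\Gamma_k$. For $k=0$ all geodesics are clear.

Assume the statement for $k-1$, and let $p\in B$. The clear directions at $p$ form a non-empty open set. We can thus choose one whose geodesic has no endpoint in the countable set $\Gamma_{k-1}\{z_1,z_2\}$. By proper discontinuity, this geodesic and all nearby ones are clear for $\Gamma_{k-1}$, and their closures lie in $D_k$ once the half-planes are small enough. As $B$ is compact, one choice of half-planes works for all $p$. By \eqref{eq:klein}, these geodesics are clear for $\Gamma_k$.

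Now fix $p\in B$ and let $k\to\infty$. A limit of the clear geodesics through $p$ crosses none of its $\Gamma$-translates. So $\BS(X)$ contains the image of $B$.\qed

\medskip
\noindent{\it Proof of (c).} Suppose first that $S$ has no isolated puncture, so that only splits and merges occur. Set $L_k=R(\frac1{16})+2\pi k$. At step $k$, take the half-planes so small that any two distinct $\Gamma_{k-1}$-translates of $H_1$ or $H_2$ are at least $L_k$ apart.

A closed geodesic of $X_k$ which does not lie in $X_{k-1}$ crosses the glued line. It thus contains a segment joining two such translates, and has length at least $L_k$. Since $\Gamma$ has no parabolic elements, $\sys(X)\geq R(\frac1{16})$.

Let $Y$ be a geodesic subsurface, and let $k\geq2$ be minimal with $Y\subset X_k$. Then $\area(Y)\leq2\pi(k-1)$. If $k=2$, any boundary curve of $Y$ is longer than this. If $k\geq3$, then $Y$ meets the interior of the pair of pants $X_k\setminus X_{k-1}$. Either $\partial Y$ enters this interior, or $Y$ contains the pair of pants and $\partial Y$ contains its new cuffs. In both cases some boundary curve of $Y$ does not lie in $X_{k-1}$, so $\ell(\partial Y)\geq L_k>\area(Y)$. By Lemma \ref{lem:cheeger}, $\lambda_0(X)\geq\frac1{16}$, and Theorem \ref{thm:main} applies.

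Suppose now that $S$ has an isolated puncture. In any structure of the first kind it is a cusp, and we use the familiar behavior of simple geodesics near a cusp (see \cite{McShane}). In the upper half-plane, assume that $\Gamma$ contains $z\mapsto z+1$. A semicircle of radius more than $1$ crosses its translate, so only vertical lines can be simple and reach above height $1$. Take $g\in\Gamma$ not fixing $\infty$. If $x$ is close to $g^{-1}(\infty)$ and different from it, then $g$ takes the vertical line at $x$ to a very large semicircle, so this line is not simple. The region above height $1$ over an interval of such $x$ projects to an open set missing $\BS(X)$.\qed

\subsection{Measuring the set in bounded geometry}

Here we prove Theorem \ref{thm:bounded}. The compact case is the theorem of Birman and Series, so assume that $X$ is not compact. The plan is to twist one simple geodesic independently around infinitely many short curves.

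An embedded half-plane contains arbitrarily large disks, so $X$ is of the first kind. Choose a simple closed geodesic $\alpha_0$ and a geodesic ray $r$ with $d(r(t),\alpha_0)=t$ for all $t\geq0$. Then $d(r(t),r(t'))=|t-t'|$. Let $\tilde r$ be a lift with endpoint $\xi$, and put $\varepsilon=\sys(X)/2$. We have
\begin{equation}\label{eq:apart}
d(g\tilde r,\tilde r)\geq\varepsilon\qquad\text{for all }g\neq1 .
\end{equation}
Indeed, if $d(g\tilde r(t),\tilde r(t'))=\rho$, then $|t-t'|\leq\rho$, so $g$ moves $\tilde r(t)$ by at most $2\rho$.

Let $\zeta$ be an endpoint of the lift of $\alpha_0$ through $\tilde r(0)$. As in the loop trick of \cite{BP}, follow $r$ backwards and then spiral towards $\alpha_0$ inside a thin one-sided collar. This curve is embedded, and it has a lift joining $\xi$ to $\zeta$. So the geodesic $(\zeta,\xi)$ projects to a simple geodesic.

\medskip
\noindent{\it Short curves across the ray.} There is a $C_1$ such that, for all large $t$, a simple closed geodesic of length at most $C_1$ crosses $r$ at a time in $[t-C_1,t+C_1]$.

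If not, there are $t_n\to\infty$ for which this fails with $C_1=n$. After passing to a subsequence, the pointed surfaces $(X,r(t_n))$ converge geometrically \cite{CEG}. The limit has the same bounds on its injectivity radius, so it is of the first kind and has no cusps. The ray converges to a distance-minimizing line, which must cross the boundary of a compact geodesic subsurface. The boundary curve and the crossing persist in $X$ for large $n$, a contradiction.

Let $M$ be a large constant. For each $i\geq1$ choose such a curve $\alpha_i$ for $t=iM$, and set $q_i=\tilde r(iM)$. On $\alpha_i$, the distance to $\alpha_0$ is within $2C_1$ of $iM$. So the curves $\alpha_0,\alpha_1,\dots$ are disjoint, and $r$ meets $\alpha_i$ only at times within $2C_1$ of $iM$. By \eqref{eq:apart}, there are at most $C_1/\varepsilon$ such crossings.

\medskip
\noindent{\it Twisting.} Let $l_1,\dots,l_m$ be the lifts of $\alpha_i$ crossed by $\tilde r$, in order. Let $g_j$ be the generator of the stabilizer of $l_j$ that translates to the left as seen along $\tilde r$, and set $h_i=g_1\cdots g_m$. Each $g_j$ moves $q_i$ by at most $5C_1$. Hence
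\[
d(q_i,h_iq_i)\leq C_2,
\]
with $C_2$ independent of $i$ and $M$.

The arcs of $\partial\Hyp$ beyond the lines $l_j$ are nested. Each $g_j$ preserves its own arc and moves every interior point of it to the left. So $h_i\xi\neq\xi$, and in particular $h_i\neq1$. The rays $[q_i,\xi)$ and $h_i[q_i,\xi)$ start at most $C_2$ apart, and by \eqref{eq:apart} they never come within less than $\varepsilon$ of each other. Therefore $\xi$ and $h_i\xi$ make an angle at least $c>0$ at $q_i$, with $c$ independent of $i$ and $M$.

Let $E_i$ be the closed arc of $\partial\Hyp$ beyond the first lift of $\alpha_i$ crossed by $\tilde r$. It contains $\xi$. Seen from $q_i$, the arc $E_{i+1}$ has angular size $O(e^{-M})$, and $h_i$ distorts angles at $q_i$ by a factor at most $e^{C_2}$. We fix $M$ so large that $E_{i+1}$ and $h_iE_{i+1}$ are at angular distance at least $c/2$ at $q_i$, for all $i$.

For $e\in\{0,1\}^{\mathbb N}$, put $H_n=h_1^{e_1}\cdots h_n^{e_n}$. The product of the Dehn twists around those $\alpha_i$ with $i\leq n$ and $e_i=1$ has a lift which fixes $\zeta$ and sends $\xi$ to $H_n\xi$. So $(\zeta,H_n\xi)$ projects to a simple geodesic. Let $\xi_e$ be an accumulation point of the sequence $H_n\xi$. By the nesting of the arcs, $\xi_e\in H_iE_{i+1}$ for all $i\geq0$. In particular $\xi_e\in E_1$, so $\xi_e\neq\zeta$, and $(\zeta,\xi_e)$ also projects to a simple geodesic.

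Suppose $e$ and $e'$ first differ at index $i$. Then $\xi_e$ and $\xi_{e'}$ make an angle at least $c/2$ at $H_{i-1}q_i$. This point is at distance at most $i(M+C_2)$ from $\tilde r(0)$, because
\[
d(H_{j-1}q_j,H_jq_{j+1})=d(q_j,h_j^{e_j}q_{j+1})\leq M+C_2 .
\]
So the angle between $\xi_e$ and $\xi_{e'}$ at $\tilde r(0)$ is at least $\frac c2e^{-i(M+C_2)}$. The map $\xi_e\mapsto e$ is thus H\"older onto the Cantor set, and $K=\{\xi_e\}$ has Hausdorff dimension at least $\log2/(M+C_2)$.

Finally, place $\zeta$ at infinity in the upper half-plane. The set $K\times(0,\infty)$ projects into $\BS(X)$ and has dimension at least $1+\dim K>1$.\qed

\begin{remark}
Theorem \ref{thm:bounded} applies to every infinite regular cover of a closed surface other than $\Hyp$. This includes infinite cyclic covers, for which $\lambda_0=0$ and Theorem \ref{thm:main} says nothing. We do not know whether every non-compact surface of sufficiently large systole satisfies $\BS(X)=X$.
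\end{remark}

\end{document}
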